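\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Cables in the Giroux correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove a one-sided form of the Giroux correspondence: two open books of a closed three--manifold support isotopic contact structures if and only if the first can be positively stabilized to an iterated $(2,2)$--cable of the second. The main step is that a single $(2,4)$--cable of an open book is a common stabilization of all of its elementary stabilizations. As a consequence, Stein fillability can be read off from an arbitrary supporting open book, by testing the positivity of one explicit sequence of mapping classes, and this sequence accounts for every Stein filling. We also show that the fibre surface of every strongly quasipositive fibred link comes from that of a torus link by removing positive Hopf bands, and that every open book supporting the canonical contact structure of a normal surface singularity stabilizes to a Milnor open book.
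\end{abstract}

\tableofcontents

\section{Introduction}

Stallings \cite{St} observed that plumbing a Hopf band onto a fibre surface produces another fibre surface, and Harer \cite{Ha} asked whether this operation and its inverse generate all fibre surfaces in $S^3$. The inverse operation cannot be omitted (Melvin, Morton \cite{MM}), and even for surfaces of a fixed topological type there is no bound on the number of times it is needed (Baader, Misev \cite{BM}).

Harer's question was answered by Giroux and Goodman \cite{GG} using contact geometry. By the correspondence of Giroux \cite{Gi}, two open books support the same contact structure exactly when they become isotopic after positive Hopf bands are plumbed onto \emph{both} of them. Complete proofs were given by Breen, Honda and Huang \cite{BHH} and by Licata and V\'ertesi \cite{LV}.

The correspondence does not say what the common stabilization is, and at each step there are in general infinitely many arcs to choose from. This is the difficulty in using it to read contact geometry from a given monodromy. A contact manifold is Stein fillable if and only if \emph{some} supporting open book has a monodromy which is a product of right-handed Dehn twists \cite{Gi,LP,AO}. A planar supporting open book, if there is one, always suffices for this test (Wendl \cite{We}). In higher genus a given open book can fail it although the contact structure is Stein fillable (Wand \cite{Wa}; Baker, Etnyre, Van Horn-Morris \cite{BEV}). This leaves the problem of describing the Stein fillable monodromies on a given surface, for which we refer to the survey \cite{EV}. Behind it is the following question: can the unknown stabilizations in Giroux's theorem be replaced by one explicit sequence, fixed in advance and independent of the monodromy?

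We show that they can. Start with any open book, replace each binding component by a $(2,m)$--cable with $m\geq 2$, and repeat. Every open book which supports the same contact structure can then be positively stabilized to all sufficiently late members of this sequence (Theorem \ref{main}). More precisely, when $m\geq4$ the $j$-th member is a stabilization of \emph{every} $j$--fold stabilization of the initial open book (Theorem \ref{uniform}). This yields a criterion for Stein fillability in terms of any one monodromy (Corollary \ref{stein}). The criterion is not a decision procedure, since we have no bound on how far along the sequence one has to go.

In $S^3$ we obtain that every strongly quasipositive fibred link becomes a torus link after plumbing positive Hopf bands (Theorem \ref{torus}). This strengthens two known descriptions of its fibre surface at once: as an incompressible subsurface of the fibre of a torus link (Rudolph \cite{Ru1}), and as a surface which stabilizes to some positive Hopf plumbing (a consequence of Giroux's theorem, see \cite{Ru2}). There is a similar statement for all normal surface singularities (Theorem \ref{milnor}).

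The closest earlier work is \cite{BEV}. It is shown there that positive cabling preserves the supported contact structure, and the monodromy of a cable is written as the original monodromy followed by a rotation, which is then expressed in Dehn twists. Proposition \ref{monodromy} is a version of that description. Our factorizations of the rotation are the ones given by the classical suspension $u^2+h(x)$ of a function $h$ \cite{ST}, and they are relatives of the degree doubling formulas for Lefschetz pencils of Smith \cite{Sm} and of Auroux and Katzarkov \cite{AK}. The new point is that the cable does not depend on $h$, while $h$ can be adapted to any prescribed arc.

\medskip
\noindent\textsl{Organization:} Section \ref{sec:open} collects what we need about plumbing and states Giroux's theorem. In Section \ref{sec:cable} we describe cables as branched double covers and factorize their monodromy. The main results are proved in Section \ref{sec:absorb}, and Section \ref{sec:ex} treats torus links and surface singularities.

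\section{Open books}\label{sec:open}

\subsection{Hopf plumbing}

Throughout, $Y$ is a closed, connected, oriented three--manifold. An \textsl{open book} $\mcB=(K,\theta)$ consists of a nonempty link $K$, the \textsl{binding}, and a fibration $\theta:Y\setminus K\to\R/2\pi\Z$ which is the normal angular coordinate near $K$. The closure $P$ of a fibre is a \textsl{page}. The first return map in the direction of increasing $\theta$ is the \textsl{monodromy} $\varphi$, a diffeomorphism of $P$ defined up to isotopy relative to $\partial P$. An embedded page determines the open book up to isotopy, and we do not distinguish isotopic open books. The abstract pair $(P,\varphi)$ determines $(Y,\mcB)$ up to a diffeomorphism which is the identity on $P$. For these facts and those in the next paragraph see \cite{Et,GG}.

We write $\tau_c$ for the right-handed Dehn twist along a curve $c$. Let $a\subset P$ be a properly embedded arc. Plumbing a positive Hopf band along $a$ gives a new open book $S_a\mcB$ of $Y$, the \textsl{elementary stabilization} along $a$. Its page is $P$ with a band attached at the ends of $a$. Its monodromy is $\tau_c\varphi$, where $c$ is the union of $a$ and the core of the band, and $\varphi$ is extended by the identity. The result depends only on the isotopy class of $a$, where the ends are allowed to slide along $\partial P$. All stabilizations in this paper are positive.

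\begin{defn}
We write $\mcA\leq\mcB$ if $\mcB$ is obtained from $\mcA$ by a finite, possibly empty, sequence of elementary stabilizations.
\end{defn}

\noindent By \textsl{cutting} a surface along a proper arc we mean removing a thin strip around the arc. A stabilization can be recognized from the monodromy in the following standard way.

\begin{lem}\label{recognize}
Let $R\subset Y$ be a page, $b\subset R$ a proper arc, and $Q$ the result of cutting $R$ along $b$. Suppose that the monodromy of $R$ is $\tau_c\varphi$, where $c$ crosses $b$ exactly once and $\varphi$ is supported in $Q$. Then $Q\subset Y$ is the page of an open book with monodromy $\varphi$, and $R$ is obtained from it by stabilizing along $c\cap Q$.
\end{lem}
\begin{proof}
Form the manifold $Y'$ with open book $(Q,\varphi)$ and stabilize along $c\cap Q$. The result has page $R$ and monodromy $\tau_c\varphi$. Hence there is a diffeomorphism $Y'\to Y$ which is the identity on $R$, and we transport both open books of $Y'$ by it.
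\end{proof}

\noindent If each of several twists has a band of its own, the bands can be removed in any order, even when the twists do not commute.

\begin{lem}\label{private}
Let $R\subset Y$ be a page with monodromy $\tau_{c_n}\cdots\tau_{c_1}\varphi$. Let $b_1,\ldots,b_n$ be disjoint proper arcs such that $c_k$ crosses $b_k$ exactly once and misses $b_l$ for $l\neq k$. Let $Q$ be the result of cutting $R$ along all the $b_k$, and suppose that $\varphi$ is supported in $Q$. Then $Q$ is the page of an open book $\mcB$ with monodromy $\varphi$. Moreover, for every $k$, the open book with page $R$ is obtained from $S_{c_k\cap Q}\mcB$ by $n-1$ elementary stabilizations.
\end{lem}
\begin{proof}
Fix $k$ and take $l\neq k$. Write the monodromy as
\begin{align*}
u\,\tau_{c_l}\,v\,\varphi=\tau_{u(c_l)}\,uv\varphi,
\end{align*}
where $u$ and $v$ are products of the other twists. The maps $u$, $v$ and $\varphi$ are supported away from $b_l$, so $u(c_l)$ crosses $b_l$ once. By Lemma \ref{recognize}, cutting along $b_l$ undoes an elementary stabilization and deletes $\tau_{c_l}$ from the word. The remaining curves and arcs satisfy the same hypotheses. After doing this for all $l\neq k$ we are left with the monodromy $\tau_{c_k}\varphi$, to which we apply Lemma \ref{recognize} once more.
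\end{proof}

\begin{lem}\label{confluence}
Suppose that $\mcA\leq\mcB$ and that $\mcA'$ is an elementary stabilization of $\mcA$. Then $\mcA'\leq\mcB'$ for some \emph{elementary} stabilization $\mcB'$ of $\mcB$.
\end{lem}
\begin{proof}
We use induction on the number of steps from $\mcA$ to $\mcB$, the case of zero steps being trivial. Let $\mcA'=S_a\mcA$ and let $S_e\mcA$ be the first step towards $\mcB$. After sliding, the ends of $a$ and $e$ are distinct, so $e$ is also a proper arc in the page of $\mcA'$. Put $\mcD=S_e\mcA'$. Lemma \ref{private}, applied to the cocores of the two bands, shows that $\mcD$ is also an elementary stabilization of $S_e\mcA$. By induction $\mcD\leq\mcB'$ for an elementary stabilization $\mcB'$ of $\mcB$, and $\mcA'\leq\mcD$.
\end{proof}

\subsection{Contact structures}

An open book \textsl{supports} a positive, cooriented contact structure if, after an isotopy, the latter is the kernel of a form $\alpha$ which is positive on the binding and for which $d\alpha$ is a positive area form on the fibres. Every open book supports a contact structure, unique up to isotopy. We use the following two results.

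\begin{thm}[\cite{Gi}, see \cite{BHH,LV}]\label{giroux}
Two open books $\mcA$ and $\mcB$ of $Y$ support isotopic contact structures if and only if there is an open book $\mcD$ with $\mcA\leq\mcD$ and $\mcB\leq\mcD$.
\end{thm}

\begin{thm}[\cite{Gi,LP,AO,Pl}]\label{palf}
If the monodromy of an open book is a product of right-handed Dehn twists, then the supported contact structure is Stein fillable. Conversely, every Stein filling of $(Y,\xi)$ admits a positive Lefschetz fibration over the disc whose boundary open book supports $\xi$.
\end{thm}

\section{A factorization of the cable monodromy}\label{sec:cable}

Let $\mcB$ be an open book with page $P$, monodromy $\varphi$ and binding $K_1\cup\ldots\cup K_d$, and let $m=(m_1,\ldots,m_d)$ be a tuple of positive integers. The complement of a neighbourhood of the binding is the mapping torus
\begin{align*}
T=P\times[0,2\pi]\,/\,(x,2\pi)\sim(\varphi(x),0).
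\end{align*}
We parametrize each component of $\partial P$ by $z\in S^1\subset\C$, according to the boundary orientation. As a model for the neighbourhood of $K_i$ we take
\begin{align*}
N_i=\{(z,w)\in S^1\times\C \ | \ |w^2-z^{m_i}|\leq2\}.
\end{align*}
For fixed $z$ this is a disc, so $N_i$ is a solid torus with core $\{w=0\}$. We glue it to the $i$-th boundary torus of $T$ by
\begin{align}\label{glue}
(z,\theta)\longmapsto\big(z,\ e^{i\theta}(2+z^{m_i}e^{-2i\theta})^{1/2}\big),
\end{align}
using the principal square root. The $\theta$--circles become meridians, so the result is $Y$. Along a curve $\theta=\text{const}$ the winding number of $w$ is zero, so the coordinate $w$ represents the framing of $K_i$ given by the page. On $\partial N_i$ we have $w^2-z^{m_i}=2e^{2i\theta}$.

\begin{defn}
The \textsl{cable} $C_m\mcB$ is the open book of $Y$ whose binding is the union of the curves $\{w^2=z^{m_i}\}\subset N_i$, and whose fibration is $2\theta$ on $T$ and $\arg(w^2-z^{m_i})$ on $N_i$.
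\end{defn}

\noindent The last function is a submersion, as one sees by differentiating in $w$ where $w\neq0$ and in $z$ where $w=0$. The new binding consists of the $(2,m_i)$--cables of the $K_i$ with respect to the page framing.

To describe the pages, attach to the $i$-th component of $\partial P$ an annulus $A_i=\{(z,s)\in S^1\times[0,2]\}$ along $s=2$, and call the resulting surface $P^+$. The page $R_t$ of $C_m\mcB$ at angle $t$ consists of $P\times\{t/2\}$, $P\times\{t/2+\pi\}$ and the surfaces
\begin{align*}
\{(z,w)\in N_i \ | \ w^2=z^{m_i}+se^{it},\ 0\leq s\leq2\}.
\end{align*}
Thus $R_t$ is a double cover of $P^+$, trivial over $P$ and branched over the set $Z_t$ of points of the $A_i$ with $s=1$ and $z^{m_i}=-e^{it}$. We write $\pi:R\to P^+$ for this cover at $t=0$, and $P_0=P\times\{0\}$, $P_1=P\times\{\pi\}$ for its two sheets over $P$. Note that $P_1$ is, up to a collar, a page of $\mcB$.

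Let $r_t$, $0\leq t\leq 2\pi$, be an isotopy of $P^+$ which starts at the identity, is supported in the interiors of the $A_i$, and rotates the circle $s=1$ of $A_i$ through the angle $t/m_i$. It carries $Z_0$ to $Z_t$. Put $r=r_{2\pi}$.

\begin{prop}[cf.\ \cite{BEV}]\label{monodromy}
The map $r$ has a unique lift $\rho:R\to R$ which is the identity near $\partial R$. The monodromy of $C_m\mcB$ is $\rho\varphi$, where $\varphi$ acts on $P_1$ and is extended by the identity.
\end{prop}
\begin{proof}
Lift $r_t$ to a continuous family of diffeomorphisms $R\to R_t$ starting at the identity. At $t=2\pi$ this is the identity near the binding, and it represents the monodromy. Over $P$ it increases $\theta$ by $\pi$, so it maps $P_0$ to $P_1$ by the identity and $P_1$ to $P_0$ by $\varphi$. Over the $A_i$ it does not depend on $\varphi$. For $\varphi=\mathrm{id}$ it is therefore the required lift $\rho$, and in general it equals $\rho\varphi$. Uniqueness holds because $R$ is connected.
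\end{proof}

\noindent The triple $(R,P_1,\rho)$ depends only on $P$ and $m$. The rest of this section is devoted to the following result.

\begin{thm}\label{factor}
Suppose that all $m_i\geq2$, and put $n=\sum_i m_i-\chi(P)\geq1$. There are simple closed curves $c_1,\ldots,c_n$ and disjoint proper arcs $b_1,\ldots,b_n$ in $R$ such that:
\begin{itemize}
\item[i)] $\rho=\tau_{c_n}\cdots\tau_{c_1}$ up to isotopy relative to $\partial R$.
\item[ii)] The arc $b_k$ misses $P_1$, crosses $c_k$ exactly once, and misses $c_l$ for $l\neq k$.
\item[iii)] The surface $Q$ obtained by cutting $R$ along all the $b_k$ is the union of $P_1$ and a collar. Every component of $\partial Q$ contains a side of one of the cuts.
\end{itemize}
Moreover, let $a\subset P$ be a proper arc, and suppose that $a$ is non-separating or that all $m_i\geq4$. Then we can arrange that
\begin{itemize}
\item[iv)] for some $k$, the intersection $c_k\cap P_1$ is a single arc, isotopic to $a$.
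\end{itemize}
\end{thm}

\noindent The curves will come from a branched covering $h$ of a disc $D$ by $P$. We call such a covering \textsl{simple} if it preserves orientation and its critical points have local degree two and distinct images in the interior of $D$. Let $\gamma$ be an embedded path which starts at a critical value and contains no other one. The component of $h^{-1}(\gamma)$ containing the critical point is an arc which covers $\gamma$ twice. We denote it by $V(\gamma)$.

\begin{lem}\label{cover}
If all $m_i\geq 2$, there is a simple branched covering $h:P\to D$ of degree $m_i$ on the $i$-th boundary component. If $a$ is as in Theorem \ref{factor}, we can choose $h$ so that $a$ is isotopic to $V(\gamma)$ for a path $\gamma$ from a critical value to $\partial D$.
\end{lem}
\begin{proof}
We first recall how to attach a band to a simple covering $h':P'\to D'$, where $P'$ may be disconnected. Choose an interval $I\subset\partial D'$ and two distinct components $I_1,I_2$ of its preimage. Glue a disc $E$ to $D'$ along $I$. Cover $E$ by a two-sheeted disc with one critical point, glued to $P'$ along $I_1\cup I_2$, and by one-sheeted discs glued along the other preimages of $I$. The new surface is $P'$ with a band attached along $I_1\cup I_2$. If $\gamma\subset E$ runs from the new critical value to $\partial E\setminus I$, then $V(\gamma)$ is the cocore of this band.

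The permutation of the sheets along the boundary is multiplied by a transposition. Hence, if $I_1$ and $I_2$ lie on different boundary circles, of degrees $k$ and $l$, these merge into a circle of degree $k+l$. If they lie on one circle of degree $k+l$, at a distance of $k$ sheets, that circle splits into circles of degrees $k$ and $l$.

It follows that every compact, connected, oriented surface with boundary admits a simple covering with any prescribed positive boundary degrees, provided their sum $N$ is at least $2$. Indeed, join $N$ discs by $N-1$ bands to get a disc of degree $N$. Splitting the boundary circle and merging the two parts again raises the genus by one. Once the genus is correct, split the boundary into circles of the required degrees. This proves the first assertion.

For the second, let $P'$ be $P$ cut along $a$. Boundary circles not met by $a$ keep their degrees. If $a$ joins the $i$-th circle to a different $j$-th circle, we give the new circle of $P'$ the degree $m_i+m_j$. If both ends of $a$ lie on the $i$-th circle, there are two new circles. We give them the degrees $1$ and $m_i-1$ when $a$ is non-separating, and $2$ and $m_i-2$ when $a$ is separating. In all cases each component of $P'$ has total degree at least $2$, so there is a simple covering $h'$ with these degrees. After an isotopy near $\partial P'$, the two sides of the cut are preimages $I_1,I_2$ of a single interval, and in the first case they are at the distance which splits $m_i+m_j$ back into $m_i$ and $m_j$. Attaching the band recovers $P$, with cocore $a$.
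\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Take $h$ from Lemma \ref{cover}, with $D=\{|y|\leq\frac12\}\subset\C$. After an isotopy near $\partial P$ we have $h=-\frac12z^{m_i}$ on the $i$-th boundary circle. Extend $h$ to a simple covering $P^+\to\{|y|\leq2\}$ by
\begin{align*}
h(z,s)=-2^{1-s}z^{m_i}\quad\text{on }A_i.
\end{align*}
Then
\begin{align}\label{branchset}
Z_t=h^{-1}(e^{it}).
\end{align}
By the Riemann--Hurwitz formula $h$ has $n$ critical values $y_1,\ldots,y_n$, all in the interior of $D$.

Choose $n$ disjoint proper arcs in $D$, one through each $y_k$, which up to a diffeomorphism of $D$ are parallel vertical chords. The point $y_k$ divides its chord into a lower half $\gamma_k$ and an upper half $\beta_k$. If an arc $a$ is given, we take the path of Lemma \ref{cover} as one of the lower halves. The lower ends and the upper ends occupy disjoint intervals of $\partial D$. We can therefore prolong the $\gamma_k$ through the annulus $\frac12\leq|y|\leq1$ to the point $1$, and the $\beta_k$ through the annulus $\frac12\leq|y|\leq2$ to its outer boundary, creating no intersections except for the common endpoint of the $\gamma_k$.

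The arc $V(\gamma_k)$ joins two points of $Z_0$ and contains no other point of $Z_0$. Hence
\begin{align*}
c_k:=\pi^{-1}(V(\gamma_k))
\end{align*}
is a simple closed curve. It meets $P_1$ in a copy of the single arc $V(\gamma_k)\cap P$, which gives $iv)$.

The $V(\beta_k)$ are disjoint proper arcs in $P^+\setminus Z_0$. The arc $V(\beta_k)$ crosses $V(\gamma_k)$ once, at the critical point, and misses $V(\gamma_l)$ for $l\neq k$. Since $V(\beta_k)\cap P$ is connected, one of the two lifts of $V(\beta_k)$ to $R$ passes through $P_0$ and misses $P_1$. We call it $b_k$. This gives $ii)$.

For $i)$, observe that $y\mapsto h^{-1}(y)$ maps the set of regular values in the closed unit disc to the space of unordered configurations of points in $P^+$. By (\ref{branchset}), the mapping class of $(P^+,Z_0)$ which belongs to the counterclockwise unit circle is $r$. The unit circle is homotopic to the product of the $n$ loops which run from $1$ along $\gamma_k$, go once counterclockwise around $y_k$, and return. Along the $k$-th loop two points of $Z_0$ approach each other on $V(\gamma_k)$, make a counterclockwise half turn, and go back. The remaining points move out and back along arcs disjoint from $V(\gamma_k)$. The associated mapping class is the positive half twist $\sigma_k$ along $V(\gamma_k)$. After renumbering we thus have
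\begin{align}\label{braid}
r=\sigma_n\cdots\sigma_1
\end{align}
up to an isotopy fixing $Z_0$ and $\partial P^+$. A disc neighbourhood of $V(\gamma_k)$ is covered by an annulus with core $c_k$, and $\sigma_k$ lifts to $\tau_{c_k}$. So $\tau_{c_n}\cdots\tau_{c_1}$ is the lift of the right-hand side of (\ref{braid}) which fixes $\partial R$. Lifting the isotopy proves $i)$.

It remains to prove $iii)$. The surface $Q$ is connected, because $R$ is connected and the arc $c_k\cap Q$ joins the two sides of the $k$-th cut. Its Euler characteristic is
\begin{align*}
\chi(Q)=\chi(R)+n=2\chi(P)-\sum_im_i+n=\chi(P).
\end{align*}
Consequently the Euler characteristics of the components of $\overline{Q\setminus P_1}$ add up to zero. Let $F$ be one of these components. It contains a circle of $\partial P_1$, since $Q$ is connected. It also contains a side of a cut, since $\overline{R\setminus P_1}=P_0\cup\bigcup_i\pi^{-1}(A_i)$ is connected and contains all the $b_k$. So $F$ has one boundary circle in $\partial P_1$ and another in $\partial Q$, and $\chi(F)\leq0$. Hence every $F$ is an annulus joining $\partial P_1$ to $\partial Q$, with a side of a cut on its outer circle.
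\end{proof}

\section{Absorbing stabilizations}\label{sec:absorb}

\subsection{One stabilization}

\begin{prop}\label{one}
Let $\mcB$ be an open book, $a$ a proper arc in its page, and suppose that all $m_i\geq2$. Then $\mcB\leq C_m\mcB$, and:
\begin{itemize}
\item[i)] If $a$ is non-separating, or if all $m_i\geq4$, then $S_a\mcB\leq C_m\mcB$.
\item[ii)] If $a$ is separating, then $S_a\mcB\leq S_{a'}C_m\mcB$ for some non-separating arc $a'$.
\end{itemize}
\end{prop}
\begin{proof}
By Proposition \ref{monodromy} and Theorem \ref{factor}, the monodromy of $C_m\mcB$ is $\tau_{c_n}\cdots\tau_{c_1}\varphi$, with $\varphi$ supported in $P_1\subset Q$. So Lemma \ref{private} applies. The surface $Q$ is isotopic in $Y$ to $P_1$, hence the open book with page $Q$ is $\mcB$, and $\mcB\leq C_m\mcB$.

$i)$: Choose the factorization so that part $iv)$ of Theorem \ref{factor} holds. The arc $c_k\cap Q$ consists of $c_k\cap P_1$ and two segments crossing the collar, so it is isotopic to $a$. Lemma \ref{private} gives $S_a\mcB\leq C_m\mcB$.

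$ii)$: Regard $a$ as an arc in $Q$. Both of its ends lie on the same circle $\Gamma\subset\partial Q$, and $\Gamma$ contains one side of the cut along some $b_k$. We slide the ends of $a$ so that they avoid the sides of all cuts, and so that the two sides of the $k$-th cut lie in different components of $Q\setminus a$. If the second side also lies on $\Gamma$, we do this by putting one end of $a$ in each of the two gaps between the sides. If it lies on another circle, then sliding does not change which component of $Q\setminus a$ contains it, and we let the other component contain the first side.

The resulting arc $a'$ is a non-separating proper arc in $R$ which misses all the $b_l$. The monodromy of $S_{a'}C_m\mcB$ is $\tau_c\tau_{c_n}\cdots\tau_{c_1}\varphi$, where $c\cap Q=a'$. Now apply Lemma \ref{private} to the $b_l$ together with the cocore of the new band.
\end{proof}

\subsection{Iterated cables}

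\begin{defn}
A \textsl{cabling sequence} for $\mcB$ is a sequence of open books $\mcB_0=\mcB,\ \mcB_1,\ \mcB_2,\ldots$ with $\mcB_{j}=C_{m(j)}\mcB_{j-1}$, where all entries of the tuples $m(j)$ are at least $2$. We call these entries its \textsl{coefficients}.
\end{defn}

\noindent By Proposition \ref{one} we have $\mcB_0\leq\mcB_1\leq\mcB_2\leq\ldots$ for any cabling sequence. The next result does not use contact geometry.

\begin{thm}\label{uniform}
Let $(\mcB_j)$ be a cabling sequence for $\mcB$, and let $\mcA$ be obtained from $\mcB$ by $j$ arbitrary elementary stabilizations. Then $\mcA\leq\mcB_{2j}$. If all coefficients are at least $4$, then $\mcA\leq\mcB_j$.
\end{thm}
\begin{proof}
Put $e=1$ if all coefficients are at least $4$, and $e=2$ otherwise. We claim that $S_a\mcB_l\leq\mcB_{l+e}$ for every $l$ and every arc $a$. If $e=1$ or $a$ is non-separating, this follows from Proposition \ref{one} $i)$. In the remaining case, parts $ii)$ and $i)$ give $S_a\mcB_l\leq S_{a'}\mcB_{l+1}\leq\mcB_{l+2}$.

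We now prove $\mcA\leq\mcB_{ej}$ by induction on $j$, the case $j=0$ being trivial. Let $\mcA^-$ be the open book reached after the first $j-1$ stabilizations, so that $\mcA^-\leq\mcB_{e(j-1)}$. By Lemma \ref{confluence} there is an arc $a$ with $\mcA\leq S_a\mcB_{e(j-1)}$, and by the claim $S_a\mcB_{e(j-1)}\leq\mcB_{ej}$.
\end{proof}

\begin{thm}\label{main}
Let $\mcA$ and $\mcB$ be open books of $Y$, and fix any cabling sequence $(\mcB_j)$ for $\mcB$. The following are equivalent:
\begin{itemize}
\item[i)] $\mcA$ and $\mcB$ support isotopic contact structures.
\item[ii)] $\mcA\leq\mcB_j$ for some $j$.
\item[iii)] $\mcA\leq\mcB_j$ for all sufficiently large $j$.
\end{itemize}
\end{thm}
\begin{proof}
Assume $i)$. By Theorem \ref{giroux} there is an open book $\mcD$ with $\mcA\leq\mcD$ and $\mcB\leq\mcD$, and Theorem \ref{uniform} gives $\mcD\leq\mcB_j$ for some $j$. This is $ii)$. Since the sequence is increasing, $ii)$ implies $iii)$. Finally, under $iii)$ the open book $\mcB_j$ is a common stabilization of $\mcA$ and $\mcB$, which gives $i)$.
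\end{proof}

\begin{rem}
The lower bound $2$ on the coefficients cannot be relaxed, as the $(2,1)$--cable of the unknot in $S^3$ is again the unknot. Nor can iteration be replaced by a single $(2,m)$--cable with $m$ large. The $(2,m)$--cable of the unknot is the torus link $T(2,m)$, whose symmetrized Seifert form is definite. This property passes to every fibre surface that stabilizes to it, and it fails for $T(4,5)$, which supports the same contact structure.
\end{rem}

\subsection{Stein fillings}

Fix a surface $P$ and a choice of coefficients, for instance all equal to $2$. Identifying each page with the sheet $P_1$ of the next one, Proposition \ref{monodromy} produces surfaces
\begin{align*}
P=P^{(0)}\subset P^{(1)}\subset P^{(2)}\subset\ldots
\end{align*}
and diffeomorphisms $\rho_j$ of $P^{(j)}$. These depend only on $P$ and the coefficients. For every $\varphi$, the $j$-th cable of $(P,\varphi)$ is $(P^{(j)},\rho_j\cdots\rho_1\varphi)$, where all maps are extended by the identity.

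\begin{cor}\label{stein}
Let $(Y,\xi)$ be supported by $(P,\varphi)$. Then $\xi$ is Stein fillable if and only if $\rho_j\cdots\rho_1\varphi$ is a product of right-handed Dehn twists on $P^{(j)}$ for some $j$. Moreover, every Stein filling of $(Y,\xi)$ is, for all sufficiently large $j$, diffeomorphic to the Lefschetz fibration defined by such a factorization.
\end{cor}
\begin{proof}
All the cables $\mcB_j$ support $\xi$, so a positive factorization gives a Stein filling by Theorem \ref{palf}. Conversely, let $W$ be a Stein filling. By Theorem \ref{palf} it has a positive Lefschetz fibration whose boundary open book $\mcA$ supports $\xi$. An elementary stabilization of $\mcA$ extends to the Lefschetz fibration: one adds the band to the fibre and the curve $c$ to the vanishing cycles. This attaches a cancelling pair of handles of index one and two, so the total space remains $W$. By Theorem \ref{main} we reach in this way a positive Lefschetz fibration on $W$ with boundary $\mcB_j$, for every large $j$. Its vanishing cycles give the factorization.
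\end{proof}

\section{An example: links of singularities}\label{sec:ex}

We begin with $S^3$. There an oriented fibred link determines its open book, and by Hedden \cite{He} this open book supports the standard contact structure if and only if the link is strongly quasipositive. The torus link $T(p,p)$ is a union of $p$ fibres of the Hopf fibration.

\begin{thm}\label{torus}
A fibred link in $S^3$ is strongly quasipositive if and only if its fibre surface can be turned into that of a positive torus link by plumbing positive Hopf bands. Every surface obtained from a disc by $j$ positive Hopf plumbings can be turned in this way into the fibre surface of the same link $T(2^j,2^j)$.
\end{thm}
\begin{proof}
Let $K_i$ be a component of $T(p,p)$. The longitude given by the page has linking number zero with the whole link, hence linking number $1-p$ with $K_i$. The $(2,2p)$--cable of $K_i$ therefore consists of two parallel copies with framing $(1-p)+p=1$, that is, of two nearby Hopf fibres. So
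\begin{align*}
T(2,2),\quad T(4,4),\quad T(8,8),\quad\ldots
\end{align*}
is a cabling sequence with all coefficients at least $4$. Positive torus links support the standard contact structure, so the first statement follows from Theorem \ref{main}. The only elementary stabilization of the disc is the fibre surface of $T(2,2)$, and the second statement follows by applying Theorem \ref{uniform} to the remaining $j-1$ plumbings.
\end{proof}

\noindent Now let $(X,0)$ be a normal complex surface singularity. Its link $Y$ is a small level set of any real analytic function $\varrho\geq0$ which vanishes only at $0$. Let $f:(X,0)\to(\C,0)$ be a holomorphic germ whose zero divisor is reduced. Then $\arg f$ defines the \textsl{Milnor open book} $\mcB(f)$ of $Y$. By \cite{CNP} it is independent of $\varrho$ and of the level up to diffeomorphism, and it supports the canonical contact structure of the link. In what follows open books are taken up to diffeomorphism.

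\begin{lem}\label{square}
For every such $f$ there is a germ $f'$ with reduced zero divisor such that $\mcB(f')=C_m\mcB(f)$, with all $m_i\geq4$.
\end{lem}
\begin{proof}
Choose a germ $g$ with $\{f=g=0\}=\{0\}$. Take a resolution, with nonempty exceptional divisor $E$, on which the divisor of $fg$ has normal crossings and the strict transforms of $\{f=0\}$ and $\{g=0\}$ are disjoint. Choose $N\geq4$ so large that $g^N$ vanishes to higher order than $f^2$ along every component of $E$, and set
\begin{align*}
f'=f^2-g^N.
\end{align*}
Let $p_1,\ldots,p_d$ be the points where the strict transform of $\{f=0\}$ meets $E$. Near $p_i$ there are coordinates with $f=x^ky$ and $g=x^l$, so that $f'=x^{2k}(y^2-x^{Nl-2k})$. Near every other point of $E$ the function $g^N/f^2$ is holomorphic and vanishes on $E$. Hence the zero divisor of $f'$ on $X$ is reduced.

Take $\varrho=|g|^2+|f|^{2N}$ and $Y=\varrho^{-1}(\epsilon)$. For a fixed small $\eta$, the part of $Y$ near $p_i$ with $|y|\leq\eta$ is a solid torus $U_i$ on which $|x|$ is a non-increasing function of $|y|$. We use the coordinates $z=x/|x|$ and $w=z^ky$ on $U_i$. Then
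\begin{align*}
\arg f=\arg w,\qquad \arg f'=\arg\big(w^2-\delta(|w|)\,z^{Nl}\big),
\end{align*}
where $\delta=|x|^{Nl-2k}$ is positive and non-increasing, and tends to zero with $\epsilon$. So the zero set of $f'$ in $U_i$ is the $(2,Nl)$--cable of the core, with respect to the page framing. Outside the $U_i$ we have $|g^N/f^2|<1$ for small $\epsilon$. There $f'$ has no zeros, and $\arg(f^2-\lambda g^N)$, $0\leq\lambda\leq1$, is a homotopy from $2\arg f$ to $\arg f'$.

Put $m_i=Nl$. We have shown that, after an isotopy, $\mcB(f')$ and $C_m\mcB(f)$ have the same binding and homotopic maps to the circle. Homotopic fibrations of a link exterior have isotopic fibres \cite{Wal}, so the two open books agree.
\end{proof}

\noindent Iterating the lemma gives a cabling sequence which consists of Milnor open books. Theorem \ref{main} applied to this sequence yields our last result.

\begin{thm}\label{milnor}
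An open book on the link of a normal complex surface singularity supports a contact structure isomorphic to the canonical one if and only if it can be positively stabilized to the Milnor open book of a holomorphic function.
\end{thm}

\begin{thebibliography}{99}

\bibitem{AO}
S.~Akbulut and B.~Ozbagci, \emph{Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. \textbf{5} (2001), 319--334.

\bibitem{AK}
D.~Auroux and L.~Katzarkov, \emph{A degree doubling formula for braid monodromies and Lefschetz pencils}, Pure Appl. Math. Q. \textbf{4} (2008), 237--318.

\bibitem{BM}
S.~Baader and F.~Misev, \emph{On the stabilisation height of fibre surfaces in $S^3$}, arXiv:1607.00857.

\bibitem{BEV}
K.~L. Baker, J.~B. Etnyre, and J.~Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. \textbf{90} (2012), 1--80.

\bibitem{BHH}
J.~Breen, K.~Honda, and Y.~Huang, \emph{The Giroux correspondence in arbitrary dimensions}, arXiv:2307.02317.

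\bibitem{CNP}
C.~Caubel, A.~N\'emethi, and P.~Popescu-Pampu, \emph{Milnor open books and Milnor fillable contact 3-manifolds}, Topology \textbf{45} (2006), 673--689.

\bibitem{Et}
J.~B. Etnyre, \emph{Lectures on open book decompositions and contact structures}, Floer homology, gauge theory, and low-dimensional topology, Clay Math. Proc., vol.~5, Amer. Math. Soc., 2006, pp.~103--141.

\bibitem{EV}
J.~B. Etnyre and J.~Van Horn-Morris, \emph{Monoids in the mapping class group}, Geom. Topol. Monogr. \textbf{19} (2015), 319--365.

\bibitem{Gi}
E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), vol.~II, pp.~405--414.

\bibitem{GG}
E.~Giroux and N.~Goodman, \emph{On the stable equivalence of open books in three-manifolds}, Geom. Topol. \textbf{10} (2006), 97--114.

\bibitem{Ha}
J.~Harer, \emph{How to construct all fibered knots and links}, Topology \textbf{21} (1982), 263--280.

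\bibitem{He}
M.~Hedden, \emph{Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J. Knot Theory Ramifications \textbf{19} (2010), 617--629.

\bibitem{LV}
J.~Licata and V.~V\'ertesi, \emph{The Giroux correspondence in dimension 3}, preprint, 2024.

\bibitem{LP}
A.~Loi and R.~Piergallini, \emph{Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. \textbf{143} (2001), 325--348.

\bibitem{MM}
P.~M. Melvin and H.~R. Morton, \emph{Fibred knots of genus 2 formed by plumbing Hopf bands}, J. London Math. Soc. (2) \textbf{34} (1986), 159--168.

\bibitem{Pl}
O.~Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. \textbf{11} (2004), 547--561.

\bibitem{Ru1}
L.~Rudolph, \emph{Constructions of quasipositive knots and links, III. A characterization of quasipositive Seifert surfaces}, Topology \textbf{31} (1992), 231--237.

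\bibitem{Ru2}
L.~Rudolph, \emph{Knot theory of complex plane curves}, Handbook of knot theory, Elsevier, 2005, pp.~349--427.

\bibitem{ST}
M.~Sebastiani and R.~Thom, \emph{Un r\'esultat sur la monodromie}, Invent. Math. \textbf{13} (1971), 90--96.

\bibitem{Sm}
I.~Smith, \emph{Lefschetz pencils and divisors in moduli space}, Geom. Topol. \textbf{5} (2001), 579--608.

\bibitem{St}
J.~R. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math., vol.~32, part~2, Amer. Math. Soc., 1978, pp.~55--60.

\bibitem{Wal}
F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\bibitem{Wa}
A.~Wand, \emph{Factorizations of diffeomorphisms of compact surfaces with boundary}, Geom. Topol. \textbf{19} (2015), 2407--2464.

\bibitem{We}
C.~Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. \textbf{151} (2010), 337--384.

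\end{thebibliography}

\end{document}
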